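\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\LARGE \bf Closed and Open Orbits of Classical Systems\\[2mm] with Complex Potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine how the energies of periodic orbits are distributed for a classical particle in a complex potential, without assuming exact solvability. For every polynomial potential of degree at least three, almost every complex energy gives only open orbits, yet closed orbits are dense in the complex phase space. For a potential rational in $e^x$, with $x$ taken modulo $2\pi i$, the energies of periodic orbits are dense if the potential diverges at both ends of the real line, and nowhere dense otherwise. As an application we classify the orbits of the complex Scarf II model. Closed orbits occur on both sides of its $\PT$ transition. Those that disappear at the transition are precisely the ones that wind around no pole of the potential.
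\end{abstract}

\section{Introduction}

Sinha, Dutta and Roy \cite{sdr} carried the classical factorization method of Kuru and Negro \cite{kn} over to complex potentials, and used it on the Scarf II model
\begin{equation}\label{scarf}
V(x)=-\gamma_0\sech^2x+2\delta\,\sech x\,\tanh x .
\end{equation}
In the $\PT$ symmetric case $\delta=i\delta_I$ they exhibited closed orbits at a real energy for $\gamma_0>2|\delta_I|$, and open orbits at a complex energy for $\gamma_0<2|\delta_I|$. They read this change as the classical sign of $\PT$ symmetry breaking. Their analysis was later extended to the continuum \cite{sinha}. Numerical work on other potentials had likewise linked closed orbits with unbroken symmetry and real energy \cite{bbm,bbh}.

This link has exceptions. Anderson, Bender and Morone \cite{abm} used elliptic functions to find countably many curves of complex energies on which the orbits of $x^4-5x^2$ close, and the cosine potential was treated similarly in ref.~\cite{ab}. For a sextic and an octic potential, where elliptic functions no longer suffice, ref.~\cite{abm} gives numerical examples. For pure monomials, Grinevich and Santini \cite{gs} described the motion as a straight line flow on a flat surface. There a change of energy only rotates and rescales the surface, so Masur's theorem on periodic directions \cite{masur} applies. For a general potential the shape of the surface changes with the energy, and that argument is lost. More recent semiclassical theories \cite{yang,cai} relate real and complex quantum levels to closed complex orbits and their symmetries, but they do not decide at which energies an orbit closes in real time.

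Here we study this question for two classes of potentials with arbitrary complex coefficients:
\begin{itemize}
\item[(P)] $V=R(x)$, with $R$ rational and having a pole of order at least $3$ at infinity;
\item[(H)] $V=R(e^x)$, with $R$ rational and not constant.
\end{itemize}
Class (P) contains all polynomials of degree at least three. Class (H) contains (\ref{scarf}) and, after the substitution $x\to ix$, $V\to-V$, $E\to-E$, the trigonometric potentials. We prove that the energies of periodic orbits always have measure zero. They are nevertheless dense in the complex plane if $V$ is confining, in the sense defined below, and they are nowhere dense if it is not. To our knowledge, density was previously accessible only in elliptic or scale invariant examples. We then show that in the Scarf II model the opening of orbits is not caused by the $\PT$ transition, and we identify the property of the orbits that does change there.

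The paper is arranged as follows. Section 2 develops the general theory and ends with Theorem 1. Section 3 treats the Scarf II potential (Theorems 2 and 3). Section 4 contains our conclusions.

\section{Formalism}

We take $H=p^2+V(x)$, so that
\begin{equation}\label{ham}
\dot x=2p,\qquad \dot p=-V'(x),
\end{equation}
with $t$ real and $x$, $p$ and the energy $E$ complex. An orbit stops if it reaches a pole of $V$, or infinity, in finite time. A non-stationary orbit is \emph{closed} if $(x,p)$ returns to its initial value. In class (H) the natural configuration space is the cylinder $\mathbb C/2\pi i\mathbb Z$, and we call an orbit \emph{periodic} if it closes on the cylinder. In class (P) the two words mean the same. We write $\Per(V)$ for the set of energies that carry a periodic orbit.

Put $z=x$ in class (P) and $z=e^x$ in class (H), so that $V=R(z)$. The \emph{ends} are $z=\infty$ in class (P), and $z=0,\infty$ in class (H). We call $V$ \emph{confining} if $R$ has a pole at every end. Thus all of class (P) is confining, while (\ref{scarf}) is not.

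\subsection{Energy surfaces and their periods}

Let $\cE\subset\mathbb C$ be the finite set formed by the finite critical values of $R$ and its finite values at the ends. For $E\notin\cE$ let $M_E$ be the compact connected Riemann surface of $p^2=E-R(z)$. The time differential on it is
\begin{equation}
\omega_E=\frac{dx}{2p}.
\end{equation}
Let $\Sigma\subset M_E$ be the non-empty finite set lying over the poles of $R$, and let $\Pi$ be the set lying over those ends where $R$ is finite. Thus $\Pi$ is empty exactly when $V$ is confining.

Away from $\Sigma\cup\Pi$ the form $\omega_E$ is regular and non-zero; at a turning point it equals $-dp/V'(x)$. On $\Pi$ it has simple poles. At a pole of $R$ of order $j$, with local coordinate $\zeta$ on the $z$ sphere, $\omega_E\sim\zeta^\nu d\zeta$. Here $\nu=j/2$ at a finite value of $x$, $\nu=j/2-1$ at an end in class (H), and $\nu=j/2-2$ at the end in class (P). In each case $\nu\geq-1/2$, and the coordinate on $M_E$ is $\sqrt\zeta$ when $j$ is odd. Hence $\omega_E$ is holomorphic on $\Sigma$.

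The local coordinate $\int\omega_E=\xi+i\eta$ makes $M_E$ a flat (translation) surface with marked points $\Sigma$. Equations (\ref{ham}) become $\dot\xi=1$, $\dot\eta=0$, so the flow preserves the area $dA=d\xi\,d\eta$. An orbit running from $\Sigma$ to $\Sigma$ is called a \emph{connection}. We need two published results.

\medskip\noindent
{\bf (F1)} (Trajectory structure, \cite[\S\S 9--11]{strebel}; see also \cite[\S 3.4]{bs}.) If there is no connection, then there is no periodic orbit. Moreover, each half-orbit that does not end in $\Sigma$ is dense in $M_E$ if $\Pi$ is empty, and tends to a point of $\Pi$ otherwise.

\medskip\noindent
{\bf (F2)} (Vorobets \cite[Theorem 1.4]{vor}.) Let a compact translation surface have area $S$ and total cone angle $2\pi m$ at its marked points. For $0<\epsilon<1$ it contains pairwise disjoint maximal cylinders of closed geodesics, each of circumference at most $(8m/\epsilon)^{2^{3m-1}}\sqrt S$, whose total area is at least $(1-\epsilon)S$.

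\medskip\noindent
There are at most $m$ such cylinders, since each uses at least two of the $2m$ triangles of a suitable triangulation. Also, a given surface has only finitely many maximal cylinders of bounded circumference \cite{vor}. The cylinders of (F2) have arbitrary directions, and only horizontal ones consist of orbits.

For $E$ near $E_0\notin\cE$ the turning points move without colliding, so the surfaces $M_E$ can be identified smoothly with $M=M_{E_0}$. At a point of $\Sigma$ the order $l\geq0$ of $\omega_E$ does not depend on $E$, and $(\int\omega_E)^{1/(l+1)}$ is a local coordinate depending holomorphically on $E$. We choose the identification to respect these coordinates, and the coordinate $z$ near $\Pi$. Then $\omega_E$ is a smooth family of closed forms on $M\setminus\Pi$, and
\begin{equation}\label{triv}
\omega_E=\omega_{E_0}\quad\text{in a fixed neighbourhood of }\Sigma .
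\end{equation}

By a \emph{period} $T(E)$ we mean the integral of $\omega_E$ along a path in $M_E\setminus\Pi$ that is closed or has both endpoints in $\Sigma$. Periods are holomorphic in $E$ and continue analytically along every path in $\mathbb C\setminus\cE$. We claim that every branch of every period satisfies
\begin{equation}\label{decay}
T(E)=O(E^{-1/6})\qquad\text{as }E\to+\infty .
\end{equation}

To see this, choose $r>0$ with $\cE\subset\{|v|<r\}$, and let $x(v)$ be any branch of the inverse of $v=V(x)$. As $v\to\infty$, the derivative $dx/dv$ is $O(|v|^{-1-1/j})$, $O(|v|^{-1})$ or $O(|v|^{1/j-1})$ at the three kinds of pole listed above, with $j\geq3$ in the last case. Hence $|dx/dv|\leq C|v|^{-2/3}$ for $|v|\geq r$.

At $E=3r$ the map $V$ is an unbranched covering over $r\leq|v|\leq2r$. We can therefore deform the path into finitely many arcs of three kinds:
\begin{itemize}
\item[(i)] arcs over $|v|\leq r$;
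\item[(ii)] arcs over radial segments crossing $r\leq|v|\leq2r$;
\item[(iii)] arcs over $|v|\geq2r$ that avoid the turning points, and are radial near $v=\infty$ if they end in $\Sigma$.
\end{itemize}
To continue to $E=3rq$ with $q\geq1$, keep (i) fixed, extend (ii) to $r\leq|v|\leq2rq$, and replace $v$ by $qv$ in (iii). No turning point crosses the path. On (i) and (ii) we have $|E-v|\geq rq$, so these arcs contribute $O(q^{-1/2})$ and $O(q^{-1/2}q^{1/3})$. The arcs (iii) contribute at most
\[
C\,q^{-1/6}\int|v|^{-2/3}\,|3r-v|^{-1/2}\,|dv| ,
\]
and this integral converges. This proves (\ref{decay}).

By (\ref{decay}), a constant period is zero. Let $\cN$ consist of $\cE$ and all energies at which some period is real and non-zero. Locally there are countably many periods, and a non-constant holomorphic function is real only on countably many analytic arcs. So \emph{$\cN$ is contained in a countable union of analytic arcs}. The duration of a connection or of a periodic orbit is a real non-zero period, so neither exists when $E\notin\cN$.

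Conversely, a periodic orbit at $E_0\notin\cE$ persists along the curve $\im T(E)=0$ through $E_0$, where $T$ is its period. Indeed, for nearby $E$ on this curve, $\im\omega_E=dF$ on a thin annulus around the orbit. The function $F$ is $C^1$ close to the transverse coordinate $\eta$, and so has a closed level curve. Thus $\Per(V)\setminus\cE$ is itself a countable union of analytic arcs.

\subsection{Closing an open orbit}

In this subsection $V$ is confining. Then $\omega_E$ is holomorphic and $M_E$ has finite area $S(E)$. Write $\langle\alpha,\beta\rangle=\int_M\alpha\wedge\beta$, and let $\omega'$ be the $E$ derivative of the cohomology class of $\omega=\omega_E$. We define the \emph{twist}
\begin{equation}
W(E)=\langle\omega',\im\omega\rangle ,
\end{equation}
a single-valued real analytic function on $\mathbb C\setminus\cE$. Since $S=\frac i2\langle\omega,\bar\omega\rangle$,
\begin{equation}\label{twist}
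W=\frac{\partial S}{\partial E}+\frac1{2i}\langle\omega',\omega\rangle ,
\end{equation}
and the last term is holomorphic in $E$. If $W$ vanished identically, then $S$ would be a positive harmonic function on the plane minus a finite set, and hence a constant. But $S$ is a fixed bilinear expression in the periods and their conjugates, so $S\to0$ as $E\to+\infty$ by (\ref{decay}). Therefore \emph{$W\neq0$ outside a set of measure zero}.

Now fix $E_0\notin\cN$ with $W(E_0)\neq0$. We shall construct periodic orbits, with energies $E_n$ and least periods $T_n\to\infty$, such that
\begin{equation}\label{rate}
|E_n-E_0|\leq C\,T_n^{-2},
\end{equation}
where $C$ depends on $V$ and $E_0$. The idea is to take a long, almost horizontal cylinder and make it horizontal by changing the energy. The displacement needed may be as large as the width of the cylinder, so it has to be controlled along the whole circumference. Closing by a twist is a familiar theme for flows on surfaces \cite{gut}, and curves of interval exchanges have been studied under a twist condition on all invariant measures \cite{mw}. Here the perturbation is dictated by $V$, and only its mean twist is known to be non-zero.

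Choose $\lambda$ with $|\lambda|=1$ and $\im(\lambda W(E_0))\neq0$. For small real $s$ write
\begin{equation}\label{beta}
\beta_s=\im\omega_{E_0+\lambda s}=\beta_0+s\beta'+O(s^2).
\end{equation}
Lengths, areas and the flow $\varphi_t$ will refer to $E_0$. By (\ref{triv}), the closed form $\beta'$ is bounded in the flat metric, say by $\Lambda$, and the remainder in (\ref{beta}) is uniform on $M$. The bounded function $f=\beta'(\partial_\xi)$ satisfies
\[
\int_Mf\,dA=\langle\beta',\beta_0\rangle=\im(\lambda W(E_0))\neq0 .
\]

\medskip\noindent{\bf Step 1: choice of cylinders.}
The flow is defined for all times on a set of full area. By the ergodic theorem, the averages $f_\tau=\tau^{-1}\int_0^\tau f\circ\varphi_t\,dt$ converge in $L^1$ to a function $f^*$ with $\int f^*dA\neq0$. (Ergodicity is not needed for this.) So for some $\kappa>0$ the set $B=\{|f^*|\geq\kappa\}$ has positive area, which we write as $2\epsilon S$.

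Apply (F2) to the surface with charts $\xi/n+in\eta$. It has the same area element, cone angles and cylinders as $M$. The cylinders obtained cover a part of $B$ of area at least $\epsilon S$. Hence one of them, $C_n$, satisfies
\[
\text{area}(C_n\cap B)\geq\mu:=\epsilon S/m .
\]
Let $h_n+iy_n=L_ne^{i\theta_n}$ be the integral of $\omega_{E_0}$ around $C_n$, oriented so that $h_n\geq0$. Then $h_n\leq Kn$ and $|y_n|\leq K/n$, with $K$ independent of $n$.

Since $E_0\notin\cN$, we have $y_n\neq0$. As $y_n\to0$, no cylinder occurs infinitely often, so $L_n\to\infty$ and $\theta_n\to0$. The width $w_n$ of $C_n$ obeys $\mu\leq L_nw_n\leq S$. With $K_1=2K^2/\mu$ we obtain
\begin{equation}\label{sizes}
|y_n|\leq 2K^2/L_n\leq K_1w_n,\qquad w_n\to0 .
\end{equation}

\medskip\noindent{\bf Step 2: the tilt is uniform along the cylinder.}
Unroll $C_n$ into a strip with coordinates $\sigma\in\mathbb R$ and $|\rho|<w_n/2$, one turn being $\sigma\to\sigma+1$, so that
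\begin{equation}\label{strip}
\omega_{E_0}=e^{i\theta_n}(L_n\,d\sigma+i\,d\rho),\qquad \beta_0=y_n\,d\sigma+\cos\theta_n\,d\rho .
\end{equation}
On the strip, $\beta'=dG_n$ with $G_n(0,0)=0$. The functions $G_n(\sigma,0)/L_n$ have Lipschitz constant $\Lambda$, and $|G_n(\sigma,\rho)-G_n(\sigma,0)|\leq\Lambda w_n$. After passing to a subsequence, there is therefore a Lipschitz function $g$ with
\begin{equation}\label{G}
G_n(\sigma,\rho)=L_n\,[\,g(\sigma)+o(1)\,],
\end{equation}
uniformly in $\rho$ and for bounded $\sigma$. We show that $g$ is linear with non-zero slope.

Put $\ell_0=\mu/(4K_1S)$, and let $C_n'$ be the part of $C_n$ where $|\rho|<(\frac12-\ell_0K_1)w_n$. The area removed is at most $\mu/2$, so $\text{area}(C_n'\cap B)\geq\mu/2$. Fix $0<\ell\leq\ell_0$. In time $\ell L_n$ the flow changes $\sigma$ by $\ell\cos\theta_n$ and $\rho$ by $-\ell y_n$. By (\ref{sizes}), an orbit starting in $C_n'$ stays in $C_n$ during this time. Taking $0\leq\sigma<1$, equation (\ref{G}) gives, uniformly on $C_n'$,
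\[
f_{\ell L_n}=\Delta_\ell(\sigma)+o(1),\qquad \Delta_\ell(\sigma)=\frac{g(\sigma+\ell)-g(\sigma)}{\ell}.
\]
Since $f_{\ell L_n}\to f^*$ in $L^1(M)$, it follows that
\begin{equation}\label{L1}
\int_{C_n'}|\Delta_\ell(\sigma)-f^*|\,dA\longrightarrow0 .
\end{equation}
Using (\ref{L1}) for both $\ell$ and $\ell_0$, we find
\[
\frac\mu2\int_0^1|\Delta_\ell-\Delta_{\ell_0}|\,d\sigma\leq\int_{C_n'}|\Delta_\ell-\Delta_{\ell_0}|\,dA\longrightarrow0 .
\]
So $\Delta_\ell=\Delta_{\ell_0}$ on $[0,1]$ for every $\ell\leq\ell_0$. This says that $g$ is affine on each interval $[\sigma,\sigma+\ell_0]$ with $0\leq\sigma\leq1$. Hence $g(\sigma)=\chi\sigma$ on $[0,1+\ell_0]$ for a constant $\chi$. Restricting (\ref{L1}) to $C_n'\cap B$ gives $|\chi|\geq\kappa$.

\medskip\noindent{\bf Step 3: adjustment of the energy.}
By (\ref{beta}), (\ref{strip}) and (\ref{G}), the integral of $\beta_s$ around $C_n$ is
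\[
y_n+sL_n\,[\chi+o(1)]+O(s^2L_n).
\]
For large $n$ it has opposite signs at $s=\pm2|y_n|/(|\chi|L_n)$. It therefore vanishes at some $s_n$ with
\begin{equation}\label{sn}
|s_n|\leq\frac{2|y_n|}{\kappa L_n}\leq\frac{4K^2}{\kappa L_n^2},\qquad s_nL_n\chi=-y_n+o(|y_n|).
\end{equation}
Then $\beta_{s_n}=dF_n$, with $F_n$ single-valued on $C_n$ and $F_n(0,0)=0$. For $0\leq\sigma\leq1$,
\[
F_n=y_n\sigma+\rho\cos\theta_n+s_nL_n\,[\chi\sigma+o(1)]+O(s_n^2L_n)=\rho\cos\theta_n+o(|y_n|).
\]
By (\ref{sizes}) this equals $\rho+o(w_n)$. Also $\partial_\rho F_n=\cos\theta_n+O(|s_n|)>0$. So for large $n$, the equation $F_n=0$ has exactly one solution $\rho$ for each $\sigma$, and it satisfies $|\rho|<w_n/4$.

These solutions form a smooth simple closed curve $\Gamma_n$ that avoids $\Sigma$. Along it $\im\omega_{E_n}=0$, where $E_n=E_0+\lambda s_n$. Thus $\Gamma_n$ is a periodic orbit of energy $E_n$, with least period $T_n=|\oint\omega_{E_n}|=L_n[1+O(|s_n|)]$. Now (\ref{sn}) gives (\ref{rate}).

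\subsection{Energies of periodic orbits}

We can now treat the two kinds of potential.

\medskip\noindent{\bf Case 1:} $V$ is confining.\\
Let $E_0$ and $\Gamma_n$ be as above. Take small fixed disjoint discs around the points of $\Sigma$. The form $\omega_{E_n}$ is exact in these discs, so $\Gamma_n$ has a point $X_n$ outside them. Along a subsequence, $X_n\to X\in M\setminus\Sigma$. There is no connection at $E_0$, so by (F1) one of the half-orbits of $X$ is dense in $M$. By continuous dependence on initial data, each point of this half-orbit is a limit of points of the $\Gamma_n$.

The whole level set $H=E_0$ therefore lies in the closure of the union of the periodic orbits. This holds for almost every $E_0$. Since $H$ is an open map, periodic orbits are dense in phase space.

\medskip\noindent{\bf Case 2:} $V$ is not confining.\\
Let $E_0\notin\cN$. Near a point of $\Pi$ the flow is $\dot\zeta=\pm2p\,\zeta$, where $\zeta=z^{\pm1}$ and $p$ tends to some $p_*\neq0$. The period $\pm\pi i/p_*$ around this point is not real, so $\re p_*\neq0$. Each point of $\Pi$ is thus a hyperbolic sink or source.

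Finitely many orbits issue from $\Sigma$, and by (F1) each tends to a sink. For $E$ near $E_0$ they start along the same segments, by (\ref{triv}), and by continuity they still enter trapping discs around the sinks. So there is no connection for any $E$ in a neighbourhood of $E_0$, and (F1) applies throughout that neighbourhood.

\medskip
Together with Sections 2.1 and 2.2, this proves the following.

\begin{theorem}
Let $V$ belong to class (P) or (H). Apart from finitely many points, $\Per(V)$ is a countable union of analytic arcs.
\begin{itemize}
\item[(a)] Suppose $V$ is confining. Then periodic orbits are dense in the complex phase space, and $\Per(V)$ is dense in $\mathbb C$. Almost every energy $E_0$ is approached by energies of periodic orbits at the rate (\ref{rate}). At every energy outside a countable union of arcs, each orbit that exists for all $t>0$ is dense in the configuration space.
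\item[(b)] Suppose $V$ is not confining. Then $\Per(V)$ is nowhere dense. On an open set of energies of full measure, every half-orbit runs into a pole of $V$ or escapes to $\re x=\pm\infty$.
\end{itemize}
\end{theorem}

The exponent $2$ in (\ref{rate}) cannot be increased in general. For $V=ix^3$ the surface is a torus whose period lattice is $E^{-1/6}$ times a fixed lattice. For almost every $E_0$, the ratio of the imaginary parts of two basic periods has irrationality exponent $2$. For each $\varepsilon>0$, all non-zero periods then obey $|\im T(E_0)|\geq\text{const}\cdot|T(E_0)|^{-1-\varepsilon}$. If $T(E)=T(E_0)(E/E_0)^{-1/6}$ is real at a nearby $E$, this forces $|E-E_0|\geq\text{const}\cdot|T|^{-2-\varepsilon}$.

\section{Classical motion in the complex Scarf II potential}

The potential (\ref{scarf}) falls under part (b) of Theorem 1, and here the orbits can be found explicitly. We allow arbitrary complex $\gamma_0$ and $\delta$, subject to
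\begin{equation}\label{ab}
a^2:=\gamma_0-2i\delta\neq0,\qquad b^2:=\gamma_0+2i\delta\neq0 .
\end{equation}
The poles of $V$ are then exactly the points where $\sinh x=\pm i$. Our scale corresponds to $\alpha_0=2$ in ref.~\cite{sdr}.

Put $u=\sinh x$ and $P=p\cosh x$. Energy conservation and (\ref{ham}) give
\begin{equation}\label{uP}
P^2=Q(u):=E(1+u^2)+\gamma_0-2\delta u,\qquad \dot u=2P,\qquad \dot P=2Eu-2\delta .
\end{equation}
For $E=-k^2\neq0$, the factor functions of refs.~\cite{kn,sdr} are
\begin{equation}\label{A}
A^\pm=ku+\frac\delta k\mp iP,\qquad \dot A^\pm=\pm2ikA^\pm,\qquad A^+A^-=c^2:=\gamma_0-k^2+\frac{\delta^2}{k^2}.
\end{equation}
These identities follow from (\ref{uP}) for all complex values. In particular, $c$ need not be real, as was required in ref.~\cite{sdr}. Every orbit is given by
\begin{equation}\label{sol}
\sinh x(t)=-\frac\delta{k^2}+\frac{A^+(0)\,e^{2ikt}+A^-(0)\,e^{-2ikt}}{2k}.
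\end{equation}
If $k$ is not real, the right side is constant or unbounded on the real $t$ axis. If $E=0$, then $u$ is a polynomial in $t$ by (\ref{uP}). So periodic orbits require $E<0$, whatever the couplings.

\subsection{Classical trajectories}

Let $k>0$. The roots of $Q$ are $u_\pm=-\delta/k^2\pm c/k$. Choosing square roots with $\sqrt{A^+}\sqrt{A^-}=c$, we have $u-u_\pm=(\sqrt{A^+}\mp\sqrt{A^-})^2/2k$. Hence
\begin{equation}\label{D}
D(u):=|u-u_+|+|u-u_-|=\frac{|A^+|+|A^-|}{k}
\end{equation}
is a constant of the motion. On a non-stationary orbit, $u$ goes once around an ellipse with foci $u_\pm$ in time $\pi/k$. The ellipse collapses to the focal segment $I=[u_-,u_+]$ exactly when $|A^+|=|A^-|$.

Let $D_1\leq D_2$ be the numbers $D(i)$ and $D(-i)$ in increasing order. If $D$ equals one of them, the orbit hits a pole. Otherwise $x(t)$ is found by continuing $\sinh^{-1}u$ around the ellipse. The branch points are $u=\pm i$, so there are three cases.

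\medskip\noindent{\bf Case 1:} $D<D_1$.\\
The filled ellipse contains neither branch point, so $\sinh^{-1}u$ is single-valued on it. The orbit closes after time $\pi/k$ and can be contracted without crossing a pole.

\medskip\noindent{\bf Case 2:} $D_1<D<D_2$.\\
One square root branch point is enclosed. One turn reflects $x$ in some pole $x_0$, so that $x(t+\pi/k)-x_0=-[x(t)-x_0]$. The orbit closes after time $2\pi/k$, and its winding number about $x_0$ is odd.

\medskip\noindent{\bf Case 3:} $D>D_2$.\\
The ellipse surrounds the segment $[-i,i]$, and $\oint du/\sqrt{1+u^2}=\pm2\pi i$. Thus $x(t+\pi/k)=x(t)\pm2\pi i$. The orbit is periodic on the cylinder, but open and unbounded in the plane.

\medskip
Closed orbits therefore exist unless both $i$ and $-i$ lie on $I$. In that event $u_\pm=iv_\pm$ with $v_\pm$ real, and $Q(iv)=k^2(v-v_+)(v-v_-)$ is negative at $v=\pm1$. This forces $2\gamma_0=Q(i)+Q(-i)<0$. We have proved the following.

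\begin{theorem}
For all complex couplings obeying (\ref{ab}), $\Per(V)=(-\infty,0)$. At a negative energy, every non-stationary orbit that avoids the poles belongs to one of Cases 1--3. If $\gamma_0>0$, closed orbits exist at every negative energy, whatever the value of $\delta$.
\end{theorem}

\subsection{$\PT$ symmetric Scarf II potential}

Consider first the two sets of couplings used in ref.~\cite{sdr}. The values $\gamma_0=6$, $\delta=2i$ lie in the unbroken phase. At $E=-3$ we find
\[
u_\pm=\frac{-2i\pm\sqrt5}{3},\qquad D_1=\frac{2\sqrt6}{3},\qquad D_2=\frac{2\sqrt{30}}{3}.
\]
The period $3.6276$ reported there is $2\pi/\sqrt3$, that of Case 2. The orbits of Case 1 have half this period. An orbit with $\sinh x(0)=2$ has $D>4>D_2$, and is open.

The values $\gamma_0=3$, $\delta=2i$ lie in the broken phase. The initial data $x(0)=0$, $p(0)=\sqrt2$ give $E=-1$ and
\[
\sinh x(t)=-2i+2i\cos2t+\sqrt2\,\sin2t,\qquad D_1=2\sqrt2<D=4<D_2=6 .
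\]
This orbit is closed, with period $2\pi$. Thus both phases have closed and open orbits. The opening observed in ref.~\cite{sdr} comes from the choice of a non-real energy, which has the same effect in the unbroken phase.

The transition does show up in the topology of the closed orbits. Call a closed orbit a \emph{libration} if its winding number about every pole of $V$ is zero. By Section 3.1, the librations are exactly the orbits of Case 1. They exist at $E=-k^2$ if and only if neither $i$ nor $-i$ lies on $I$.

For the moment let the couplings be complex again. Since $Q(i)=a^2$ and $Q(-i)=b^2$, equation (\ref{A}) gives
\[
A^\pm\big|_{u=i}=i\left[\frac{k^2-i\delta}{k}\mp a\right],\qquad
A^\pm\big|_{u=-i}=-i\left[\frac{k^2+i\delta}{k}\pm b\right].
\]
A point lies on $I$ exactly when $|A^+|=|A^-|$ there. Therefore
\begin{equation}\label{crit}
i\in I\iff\re[(k^2-i\delta)\,\bar a]=0,\qquad
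-i\in I\iff\re[(k^2+i\delta)\,\bar b]=0 .
\end{equation}
Each condition is linear in $k^2$, so it holds for at most one energy unless it holds identically.

The first holds identically if and only if $\re a=0$ and $\re\delta=0$. This means that $\delta=i\delta_I$ with $\delta_I$ real, that $\gamma_0$ is real, and that $\gamma_0+2\delta_I<0$. The second holds identically under the same reality conditions with $\gamma_0-2\delta_I<0$. Finally, if $\gamma_0$ and $\delta_I$ are real and $\gamma_0>2|\delta_I|$, then $a$ and $b$ are real, and (\ref{crit}) reduces to $k^2=\mp\delta_I$. This gives our last result.

\begin{theorem}
Among all complex couplings obeying (\ref{ab}), the Scarf II potential has no libration at any complex energy if and only if it is $\PT$ symmetric ($\gamma_0$ real and $\delta=i\delta_I$ imaginary) with $\gamma_0<2|\delta_I|$. For all other couplings, librations exist at every negative energy, with at most two exceptions. In the unbroken phase $\gamma_0>2|\delta_I|$, the only possible exception is $E=-|\delta_I|$.
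\end{theorem}

The quantum operator $-\hbar^2d^2/dx^2+V$ has its $\PT$ threshold at $2|\delta_I|=\gamma_0+\hbar^2/4$ \cite{ahmed}. The librations therefore disappear at the classical limit of this threshold, which is the critical value found in ref.~\cite{sdr}. The mechanism is that $a^2$ or $b^2$, the strength of one family of double poles, changes sign. Beyond that point one of the values $u=\pm i$ lies between the turning points $u_\pm$ at every negative energy, so every closed orbit has to go around a pole.

\section{Conclusions}

We have found how the energies of periodic orbits are distributed for all polynomial potentials of degree at least three, and for all potentials rational in $e^x$. The rule that a complex energy gives open orbits holds for almost every energy. For every confining potential, however, it fails on a dense set, and periodic orbits pass arbitrarily close to every initial condition. In particular, the curves of closed orbits seen numerically in ref.~\cite{abm} for a sextic and an octic potential exist, and are dense, for every complex polynomial of degree at least three. Neither $\PT$ symmetry nor exact solvability is needed.

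For the Scarf II potential the periodic energies form the negative real axis on both sides of the $\PT$ transition. This simple picture is fragile: adding $\varepsilon\cosh x$, with any $\varepsilon\neq0$, makes the potential confining and the periodic energies dense in the plane. The classical signature of the transition is the loss of all librations, and it requires no choice of energy.

Two questions remain open. In class (H) our density theorem concerns orbits that close on the cylinder, and we have not shown that those closing in the plane are dense by themselves. Also, the libration criterion has been proved only for the Scarf II model, and we do not know how widely it detects $\PT$ symmetry breaking.

\end{document}
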